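\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Ub}{\overline{\mathcal U}_\xi(sl_2)}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}

\begin{document}
\title[Logarithmic invariants of links]{Logarithmic invariants of links as derivatives of colored Jones invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express all logarithmic invariants of an arbitrary framed link, including those colored by pseudo-characters of the restricted quantum group, through derivatives of its colored Jones invariants and its linking matrix. This extends J.~Murakami's formula for knots. It follows from an identity that holds for every simple Lie algebra and all roots of unity except a few of small order. We also prove the volume conjecture for the logarithmic invariant of the figure-eight knot at every hyperbolic cone angle, and observe that for general knots it fails at cone angle $\pi$.
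\end{abstract}
\maketitle

\section*{Introduction}

Let $N\ge2$ and $\xi=\exp(\pi\sqrt{-1}/N)$. A knot determines a central element of the restricted quantum group $\Ub$, whose coordinates are the logarithmic invariants of Murakami and Nagatomo \cite{MN}. In the basis of \cite{F} they are written $\alpha_s^{(N)}$, $\beta_s^{(N)}$ $(1\le s\le N-1)$ and $\gamma_s^{(N)}$ $(0\le s\le N)$. J.~Murakami \cite{Mu} computed them from the colored Jones invariants $V_m$. For a knot $L$ with framing $0$ and $1\le s\le N-1$, his formula is
\begin{equation}\label{eq:knot}
\gamma_s^{(N)}=\frac{\xi}{2N}\frac{d}{dq}\{1\}_q\big(V_s(L)+V_{2N-s}(L)\big)\Big|_{q=\xi}
=\frac{N\{1\}_\xi}{\pi\sqrt{-1}}\frac{d}{dm}V_m(L)\Big|_{m=s,\,q=\xi},
\end{equation}
where $\{k\}_q=q^k-q^{-k}$.

A framed link $L=L_0\cup L_1\cup\dots\cup L_n$ also gives a central element, once $L_0$ is cut open and every other component is colored by a symmetric linear function on $\Ub$ \cite{Mu2,BBG}. These colors form a space of dimension $3N-1$, in which the characters span only $2N$ dimensions. The argument of \cite{Mu} applies as long as all colors are characters. The remaining colors, the pseudo-characters, are not traces of representations, and they are needed for surgery. Our first result covers all of them.

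The colors have a basis $\chi_1,\dots,\chi_{2N},\chi_1\tau,\dots,\chi_{N-1}\tau$, where $\chi_m$ is the character of the $m$ dimensional Weyl module and $\tau$ is a pseudo-character defined in Sect.~\ref{ss:sl2}. Choose $S\subset\{1,\dots,n\}$. Color $L_i$ by $\chi_{s_i}\tau$ if $i\in S$, and by $\chi_{s_i}$ otherwise. Let $B$ be the linking matrix of $L_1\cup\dots\cup L_n$, with the framings on the diagonal. Extend the colored Jones invariant $V_{m,s_1,\dots,s_n}(L)$ to an odd function of each index, and let $\nabla_i$ be the second difference $F(s_i+2N)-2F(s_i)+F(s_i-2N)$. With $q=\xi e^h$, put
\begin{equation}\label{eq:G}
G_m=\sum_{I\subset S}\ \sum_{\sigma\in\mathfrak S_I}\Big(-\frac32\Big)^{\operatorname{cyc}(\sigma)}\prod_{i\in I}B_{i\sigma(i)}
\prod_{i\in S\setminus I}\frac{\nabla_i}{8N^2h}\ V_{m,s_1,\dots,s_n}(L),
\end{equation}
where $\operatorname{cyc}(\sigma)$ is the number of cycles of the permutation $\sigma$.

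\begin{theorem*}[in Theorem \ref{th:sl2}]
For every framed link, $G_m$ is regular at $h=0$. For $1\le s\le N-1$ and all $m\equiv s\pmod{2N}$, the logarithmic invariants of the colored link satisfy
\[
\{1\}_q\,G_m=\frac{(-1)^{N+s}}{N}\,\alpha_s^{(N)}
+h\Big(\kappa_s+\gamma_s^{(N)}m-\frac{\beta_s^{(N)}}{2N}\,m^2\Big)+O(h^2),
\]
where $\kappa_s$ does not depend on $m$.
\end{theorem*}

For a knot $G_m=V_m(L)$, and both equalities in \eqref{eq:knot} follow. Applied to surgery presentations, the theorem also computes the invariants of links in closed $3$-manifolds defined in \cite{Mu2,BBG}.

The number $3/2$ in \eqref{eq:G} is half the dimension of $sl_2$. For any simple Lie algebra $\g$, we attach a color $\tau_\Theta$ and a number $c(\Theta)$ to each virtual character $\Theta$ of dimension $0$ that comes from the quantum Frobenius map. Write $z_L$ for the central element at the root of unity, and $Z_L$ for the operator at generic $q$ whose eigenvalues are the normalized colored Jones invariants of $\g$.

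\begin{theorem*}[in Theorem \ref{th:main}]
Let $\xi$ be any root of unity such that the order of $\xi^2$ exceeds the lacing number $1$, $2$ or $3$ of $\g$. For every framed link and all virtual representations $X_i$,
\[
z_L\big((\chi_{X_i}e^{t_i\tau_{\Theta_i}})_i\big)
=\det(1-TB)^{\frac12\dim\g}\,\lim_{h\to0}Z_L\big((X_ie^{t_i\Theta_i/h})_i\big),
\]
as power series in $t_1,\dots,t_n$, where $T=\operatorname{diag}(c(\Theta_i)\,t_i)$.
\end{theorem*}

\begin{remark}
Nothing is assumed about the linking numbers. For knots the theorem gives all logarithmic invariants in every rank, and for $sl_2$ it gives all of them for every link. For links in rank at least $2$, it covers the algebra of colors generated by the $\chi_X$ and the $\tau_\Theta$. We do not prove that this algebra contains every color.
\end{remark}

Logarithmic invariants of knots were related to derivatives of the colored Alexander invariant in \cite{MN}. For knots, the latter invariant is recovered from the colored Jones invariants in \cite{Wi}; see also \cite{BH}. For $sl_2$ at odd roots of unity, Chen, Kuppum and Srinivasan \cite{CKS} showed that $z_L$ is a polynomial in the Casimir element when all linking numbers and framings vanish, and De Renzi and Murakami \cite{DM} gave a diagrammatic construction of the Hennings invariant. Our proof uses the splitting of the $R$ matrix near a root of unity into a finite part and a classical part, an idea that goes back to Reshetikhin \cite{R}. The colors $\tau_\Theta$ are counterparts of central elements obtained by deformation in \cite{BBSV}.

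We also consider the following conjecture of \cite{Mu}.

\begin{conjecture*}
Let $L$ be a hyperbolic knot and $0\le\alpha\le\pi$. If the cone manifold $M_\alpha$ with cone angle $\alpha$ along $L$ is hyperbolic and $s_N/N\to1-\alpha/2\pi$, then
\[
\lim_{N\to\infty}\frac{2\pi}{N}\log\gamma_{s_N}^{(N)}(L)=\Vol(M_\alpha)+\sqrt{-1}\,\mathrm{CS}(M_\alpha).
\]
\end{conjecture*}

For the figure-eight knot it was proved in \cite{Mu} when $\alpha<\pi/3$. Theorem \ref{th:volume} gives the whole hyperbolic range $\alpha<2\pi/3$. (For the analogous problem about the colored Jones invariant itself, see \cite{Ka}.) Proposition \ref{prop:pi} shows that for general knots the endpoint $\alpha=\pi$ has to be removed.

Sect.~1 fixes conventions at generic $q$. Sect.~2 constructs the colors $\tau_\Theta$. Sect.~3 proves the two formulas above, and Sect.~4 treats the volume.

\section{Colored Jones invariants}

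\subsection{Notations}
Let $\g$ be a simple Lie algebra of rank $r$, with simple roots $\alpha_i$, root lattice $Q$, weight lattice $P$ and Weyl group $\mathcal W$. Short roots have $(\beta,\beta)=2$, and $d_\beta=(\beta,\beta)/2$. Fix a root of unity $\xi$ and a logarithm of it. Let $N$ be the order of $\xi^2$, and assume that $N>d_\beta$ for all roots $\beta$. Let $N_\beta\ge2$ be the order of $\xi^{2d_\beta}$, and put $\beta^*=N_\beta\beta$. The group
\[
Q^*=\bigoplus_i\mathbb Z\alpha_i^*=\{\eta\in Q\mid \xi^{2(\eta,\mu)}=1\text{ for all }\mu\in P\}
\]
is $\mathcal W$-stable. Hence it contains every $\beta^*$ and no root. Put
\[
A=\C[[h]],\quad q^x=\xi^xe^{xh},\quad q_\beta=q^{d_\beta},\quad [k]_q=\{k\}_q/\{1\}_q .
\]
The symbols $\{k\}$ and $[k]$ denote the values at $q=\xi$.

\subsection{The quantum group and its lattices}
Let $\mathcal U_q(\g)$ be the quantum group over $\C((h))$, with
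$\Delta(E_i)=1\otimes E_i+E_i\otimes K_i$ and $\Delta(F_i)=K_i^{-1}\otimes F_i+F_i\otimes1$.
For $\beta>0$ let $E_\beta,F_\beta$ be Lusztig's root vectors. Together with $K_\beta$ they satisfy the relations of $\mathcal U_{q_\beta}(sl_2)$. Under our assumption on $N$, the $A$-algebra generated by $E_i,F_i,K_i^{\pm1}$ has the basis of ordered monomials $F^{\mathbf a}K_\lambda E^{\mathbf b}$, $\lambda\in Q$ \cite{DK}.

A \emph{lattice} is a free $A$-form $M$ of a finite dimensional module of type $1$ which is the sum of its weight spaces and is stable under all divided powers $E_\beta^{(k)},F_\beta^{(k)}$. The Weyl modules $W_\lambda$ and their tensor products are lattices. A function on $P$ acts on $M$ through the weights. In particular we have the operators $H_\lambda=(\lambda,\cdot)$ and $k_\lambda=\xi^{(\lambda,\cdot)}$, and $K_\lambda=k_\lambda e^{hH_\lambda}$. Let $H_1,\dots,H_r$ correspond to an orthonormal basis, and put $\Omega=\sum_aH_a\otimes H_a$. For a suitable order of the roots, the $R$ matrix is \cite[Sect.~8.3]{CP}
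\begin{equation}\label{eq:R}
R=q^{\Omega}\prod_{\beta>0}\ \sum_{k\ge0}c_{\beta,k}\,(E_\beta\otimes F_\beta)^k,\qquad
c_{\beta,k}=q_\beta^{k(k-1)/2}\frac{(q_\beta-q_\beta^{-1})^k}{[k]_{q_\beta}!}.
\end{equation}
The inverse of each sum is obtained by replacing $q$ with $q^{-1}$ in its coefficients.

Let $\mathcal R=\C[P]^{\mathcal W}$ be the representation ring. For $X=\sum n_\lambda W_\lambda$, write $\tr^X=\sum n_\lambda\tr^{W_\lambda}$, using ordinary traces.

\subsection{Invariants of a link with one open component}\label{ss:tangle}
Present a framed oriented link $L=L_0\cup\dots\cup L_n$ as a closed braid with the blackboard framing, whose first string belongs to $L_0$. Leave the first string open. Place $R^{\pm1}$ at each crossing, with the first tensor factor on the overpass, and place $K_{2\rho}$ on each closing arc. After expanding, every component carries a word, read along its orientation.

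Apply $\tr^{X_i}$ to the word on $L_i$ for $1\le i\le n$, where $X_i\in\mathcal R\otimes\C((h))$. What remains is an operator $Z_L(X_1,\dots,X_n)$ on the module assigned to $L_0$. On the isotypic part of type $\lambda$ it is the scalar
\[
V_{W_\lambda,X_1,\dots,X_n}(L)/\dim_qW_\lambda ,
\]
where $V$ is the colored Jones (Reshetikhin--Turaev) invariant of $\g$. Coloring a component by $XX'$ is the same as replacing it by two parallel copies colored by $X$ and $X'$.

\section{The small quantum group and its colors}

\subsection{The small quantum group}
Let $\uu$ be the algebra of operators on the modules $M/hM$, for all lattices $M$ simultaneously, generated by $E_\beta$, $F_\beta$ and the functions on $P/2Q^*$. It has the basis $gF^{\mathbf a}E^{\mathbf b}$, where $g$ runs over a basis of these functions and $0\le a_\beta,b_\beta<N_\beta$. This is Lusztig's small quantum group, with the Cartan part enlarged so that $R\bmod h$ lies in $\uu\otimes\uu$. It is a ribbon Hopf algebra.

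A \emph{color} is a linear function $\phi$ on $\uu$ with $\phi(xy)=\phi(yx)$. For $X\in\mathcal R$, the character $\chi_X=\tr^X\bmod h$ is a color. Carrying out Sect.~\ref{ss:tangle} in $\uu$, with colors in place of traces, gives the universal invariant \cite{L,O}
\[
z_L(\phi_1,\dots,\phi_n),
\]
which lies in the center of $\uu$. Colors form a commutative algebra under $\phi\phi'=(\phi\otimes\phi')\Delta$, and this product again corresponds to parallel copies.

\subsection{Frobenius modules}
By a \emph{Frobenius module} we mean a finite dimensional $P$-graded module over the divided power algebra at $q=\xi$ whose weights all lie in $Q^*$. Since $\beta\notin Q^*$, the elements $E_\beta$ and $F_\beta$ act on it by zero. By \cite[35.3.2]{Lu}, the simple module with a dominant highest weight in $Q^*$ is a Frobenius module. Define
\[
\mathcal I=\Big\{\Theta=\sum_\nu m_\nu e^\nu\in\C[Q^*]^{\mathcal W}\ \Big|\ \sum_\nu m_\nu=0\Big\},\qquad
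c(\Theta)=\frac2r\sum_\nu m_\nu(\nu,\nu).
\]
Invariance under $\mathcal W$ gives
\begin{equation}\label{eq:moments}
\sum_\nu m_\nu\,\nu=0,\qquad \sum_\nu m_\nu(\nu,x)(\nu,y)=\tfrac12c(\Theta)\,(x,y).
\end{equation}
By triangularity, each $\Theta\in\mathcal I$ is a linear combination of formal characters of Frobenius modules. Traces depend only on composition factors, and these are determined by the formal character. So we have the following rule.

\smallskip
\noindent(F)\quad\emph{On products of divided powers and functions of the weight, $\tr^\Theta\bmod h$ is the trace in a linear combination of Frobenius modules with formal character $\Theta$.}

\subsection{Pseudo-characters}
We need a grading to deal with signs at even roots of unity. A function $g$ on $P$ has \emph{parity} $\omega\in\operatorname{Hom}(Q^*,\pm1)$ if $g(\mu+\eta)=\omega(\eta)g(\mu)$ for all $\eta\in Q^*$. Give $K_\lambda$ the parity of $k_\lambda$, give $E_\beta$ the parity of $k_\beta$, and give $F_\beta$ the trivial parity. The defining relations are homogeneous, so $\uu$ is graded. An element of trivial parity is called \emph{even}.

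\begin{proposition}\label{prop:tau}
For $\Theta\in\mathcal I$ there is a unique color $\tau_\Theta$ which vanishes on elements of nontrivial parity and satisfies
\begin{equation}\label{eq:tau}
\tau_\Theta(x\bmod h)=\lim_{h\to0}h^{-1}\tr^\Theta(x)
\end{equation}
for every even product $x$ of elements $E_\beta,F_\beta,K_\lambda$ and homogeneous functions. It vanishes on elements of nonzero weight.
\end{proposition}

\begin{proof}
An even product acts on all Frobenius modules by one and the same scalar. Since $\sum m_\nu=0$, the limit exists by (F). Define $\tau_\Theta$ by \eqref{eq:tau} on the even basis elements $gF^{\mathbf a}E^{\mathbf b}$ of $\uu$.

An arbitrary even product is an $A$-linear combination of even monomials $gK_\lambda F^{\mathbf a}E^{\mathbf b}$, so it suffices to check \eqref{eq:tau} for these. Suppose that some exponent is at least $N_\beta$. Since $[N_\beta]_{q_\beta}!\in hA$, the monomial lies in $hAy$, where $y$ is obtained by replacing one power $E_\beta^{N_\beta}$ or $F_\beta^{N_\beta}$ with the divided power. On a Frobenius module, $y$ is zero if another root vector remains, and has nonzero weight otherwise. Thus both sides of \eqref{eq:tau} vanish.

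For the other monomials, replace $K_\lambda$ by $k_\lambda$. This changes the limit by the trace of $gk_\lambda H_\lambda F^{\mathbf a}E^{\mathbf b}$ in (F). That trace is zero if a root vector occurs. If none occurs, then $gk_\lambda$ is constant on $Q^*$, and the trace is zero by \eqref{eq:moments}. This proves \eqref{eq:tau}. Symmetry and the last assertion are inherited from $\tr^\Theta$.
\end{proof}

\section{Logarithmic invariants of links}

\subsection{The limit at the root of unity}
In view of \eqref{eq:tau}, one might expect that coloring a component by $\Theta/h$ gives the color $\tau_\Theta$ in the limit. However, the terms of $R$ that vanish at $h=0$ can be offset by the poles of the colors. The next proposition computes their contribution.

Let $\mathfrak b$ be a complex vector space of dimension $\dim\g$ with a nondegenerate symmetric form. Let $x_1,\dots,x_n$ be variables in $\mathfrak b$, and let $\square_i$ be the Laplacian in $x_i$. As before, $B$ is the linking matrix of $L_1\cup\dots\cup L_n$.

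\begin{proposition}\label{prop:limit}
Let $S\subset\{1,\dots,n\}$. For $i\in S$ let $X_i=\Theta_i/h$ and $\phi_i=\tau_{\Theta_i}$, with $\Theta_i\in\mathcal I$. For $i\notin S$ let $X_i\in\mathcal R$ and $\phi_i=\chi_{X_i}$. Then $Z_L(X_1,\dots,X_n)$ preserves every lattice $M$, and acts on $M/hM$ as
\[
\sum_{I\subset S}\ \Big[\prod_{i\in I}\frac{c(\Theta_i)}4\square_i\ \exp\sum_{i,j=1}^nB_{ij}(x_i,x_j)\Big]_{x=0}\ z_{L\setminus L_I}\big((\phi_i)_{i\notin I}\big),
\]
where $L_I=\bigcup_{i\in I}L_i$.
\end{proposition}

We prove it in Sect.~\ref{ss:proof}, after two preparations.

\subsection{A modified $R$ matrix}\label{ss:gauge}
The function $\xi^{(\mu,\nu)}$ is $Q^*$-periodic only up to sign. We remove these signs by a diagonal twist.

Choose representatives of the nonzero cosets of $P/Q$. Let $\widehat P$ be the free abelian group with basis $b_1,b_2,\dots$ consisting of the simple roots and these representatives. Every $\mu\in P$ is an element of $Q$ plus at most one representative, and this lifts it to $\widehat P$. Define a bilinear form on $\widehat P$ by letting $\langle b_i,b_j\rangle$ be $(b_i,b_j)$, $\frac12(b_i,b_i)$ or $0$ according as $i<j$, $i=j$ or $i>j$. We apply it to weights through their lifts. All values $\langle\alpha_i,b_j\rangle$ and $\langle b_j,\alpha_i\rangle$ lie in $d_{\alpha_i}\mathbb Z$. Therefore
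\begin{equation}\label{eq:form}
\langle\mu,\nu\rangle+\langle\nu,\mu\rangle=(\mu,\nu),\qquad
\xi^{2\langle\eta,\mu\rangle}=\xi^{2\langle\mu,\eta\rangle}=1\quad(\eta\in Q^*).
\end{equation}
Let $J$ be the function $\xi^{\langle\mu,\nu\rangle}$ on $(P/2Q^*)^2$, and put $R'=J_{21}^{-1}RJ$.

\begin{lemma}\label{lem:gauge}
Replacing $R$ by $R'$ does not change $Z_L$. It does not change $z_L$ either, provided that the colors vanish on elements of nonzero weight.
\end{lemma}

\begin{proof}
A crossing preserves the sum of the lifted weights of its two strings. Hence the replacement conjugates the operator of the whole braid by $\prod_{i<j}J_{ij}$. Write this product as $\sum_\mu1_\mu\otimes J_\mu$, where $1_\mu$ is the indicator function of $\mu\in P/2Q^*$ on the first string. Only terms in which all closed words have weight zero contribute, and then the open word has weight zero too. So the same $\mu$ occurs at the top and at the bottom. The factors $J_\mu$ and $J_\mu^{-1}$ then cancel along the closing arcs.
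\end{proof}

If $x$ and $y$ have weights $\eta$ and $-\eta$, then $J^{-1}(x\otimes y)J=x'\otimes y'$, where on a vector $v$ of weight $\mu$
\begin{equation}\label{eq:prime}
x'v=\xi^{\langle\mu+\eta,\eta\rangle}xv,\qquad y'v=\xi^{-\langle\eta,\mu\rangle}yv .
\end{equation}
Put $\sigma_\beta=\xi^{d_\beta N_\beta^2}=\pm1$. We call $E_\beta'$, $F_\beta'$ and the functions on $P/Q^*$ the \emph{small letters}. The \emph{large letters} are
\[
H_1,\dots,H_r,\qquad \ee_\beta=\big(E_\beta^{(N_\beta)}\big)',\qquad
\ff_\beta=\tfrac12\sigma_\beta\,(\beta^*,\beta^*)\big(F_\beta^{(N_\beta)}\big)' .
\]
All letters preserve lattices. There are $\dim\g$ large letters. We take them as a basis of $\mathfrak b$, with $(H_a,H_a)=(\ee_\beta,\ff_\beta)=(\ff_\beta,\ee_\beta)=1$ and all other products zero.

\begin{lemma}\label{lem:R}
The operator $R'$ is obtained by expanding
\begin{equation}\label{eq:split}
J^2e^{h\Omega}\prod_{\beta>0}\Big(\sum_{k<N_\beta}c_{\beta,k}|_{h=0}\,(E'_\beta\otimes F'_\beta)^k\Big)\exp(2h\,\ee_\beta\otimes\ff_\beta)
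\end{equation}
and multiplying each term by a scalar in $1+hA$. The same holds for $R'^{-1}$, with the factors in reverse order, $J^{-2}$ in place of $J^2$, $\xi^{-1}$ in place of $\xi$ in the coefficients, and $-h$ in place of $h$.
\end{lemma}

\begin{proof}
The Cartan factor is given by \eqref{eq:form}. Put $p=q_\beta^{-2}$ and $(p)_k=\prod_{j=1}^k(1-p^j)$. Then
$c_{\beta,k}=q_\beta^{-k}(q_\beta-q_\beta^{-1})^{2k}/(p)_k$.
The ratio $(1-p^{aN_\beta})/(1-p^{N_\beta})$ tends to $a$. Hence, for $0\le k<N_\beta$,
\[
c_{\beta,aN_\beta+k}=(1+O(h))\,c_{\beta,k}\,(c_{\beta,N_\beta})^a/a! .
\]
Moreover $(p)_{N_\beta-1}$ tends to $N_\beta$, so that
\[
c_{\beta,N_\beta}\,([N_\beta]_{q_\beta}!)^2=q_\beta^{N_\beta^2}(p)_{N_\beta}=\sigma_\beta\,(\beta^*,\beta^*)\,h+O(h^2).
\]
This gives \eqref{eq:split}. Replacing $q$ by $q^{-1}$ changes the sign of this leading term, which gives the statement for the inverse.
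\end{proof}

\subsection{Traces of words}
On a Frobenius module the small letters act by scalars, given by the counit: $\varepsilon(E'_\beta)=\varepsilon(F'_\beta)=0$ and $\varepsilon(g)=g(0)$.

\begin{lemma}\label{lem:words}
Let $w$ be a word whose large letters are $Y_1,\dots,Y_j$, and let $\bar w\in\uu$ be the product of its small letters, in order. For $\Theta\in\mathcal I$,
\[
\lim_{h\to0}h^{j/2}\,\tr^{\Theta/h}(w)=
\begin{cases}
\tau_\Theta(\bar w)&\text{if } j=0,\\
\frac12c(\Theta)\,(Y_1,Y_2)\,\varepsilon(\bar w)&\text{if } j=2,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The case $j\ge3$ is clear, since $\tr^\Theta(w)\in A$. For $j=1$, (F) and \eqref{eq:moments} give $\tr^\Theta(w)\in hA$.

Let $j=0$. Both sides vanish unless $w$ has weight zero. By \eqref{eq:form} and \eqref{eq:prime}, $E'_\beta$ and $F'_\beta$ both have parity $\xi^{\langle\beta,\cdot\rangle}$. So a word of weight zero is even, and Proposition \ref{prop:tau} applies.

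Let $j=2$. We must show that the trace of $Y_1Y_2$ in (F) is $\frac12c(\Theta)(Y_1,Y_2)$. By \eqref{eq:moments} and by weights, only the pair $\ee_\beta,\ff_\beta$ needs an argument. Take a vector of weight $\nu$ in a Frobenius module, and put $a=2(\nu,\beta^*)/(\beta^*,\beta^*)\in\mathbb Z$. The commutation formula for divided powers \cite[23.1.3]{Lu} shows that $[E_\beta^{(N_\beta)},F_\beta^{(N_\beta)}]$ acts on it by
\[
\begin{bmatrix}aN_\beta\\N_\beta\end{bmatrix}_{q_\beta}\bigg|_{h=0}=a\,\sigma_\beta^{a-1}.
\]
The twist \eqref{eq:prime} multiplies both products in this commutator by
$\xi^{\langle\nu,\beta^*\rangle-\langle\beta^*,\nu\rangle}=\xi^{(\nu,\beta^*)}=\sigma_\beta^a$.
Thus $[\ee_\beta,\ff_\beta]=H_{\beta^*}$ on Frobenius modules. Taking traces in (F), we obtain
\[
(\beta^*,\beta^*)\tr(\ee_\beta\ff_\beta)=\tr([H_{\beta^*},\ee_\beta]\,\ff_\beta)=\tr(H_{\beta^*}^2)=\tfrac12c(\Theta)(\beta^*,\beta^*).\qedhere
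\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}\label{ss:proof}
By Lemma \ref{lem:gauge} we may use $R'$. Expand the crossings by Lemma \ref{lem:R}, and expand $K_{2\rho}=k_{2\rho}e^{hH_{2\rho}}$. Here $k_{2\rho}$ is a small letter, and $J^2$ is a sum of tensor products of small letters. Only finitely many terms matter, because the colors have a pole of total order at most $|S|$.

At a crossing, each factor $h$ comes with one large letter on each of the two strings. Assign $h^{1/2}$ to each of these letters. Assign $h^{1/2}$ also to each large letter coming from $K_{2\rho}$, which leaves a spare factor $h^{1/2}$. With these factors, the contribution of each component has a limit. For $i\in S$ this is Lemma \ref{lem:words}. For the other components, including $L_0$, it holds because letters preserve lattices, and the limit is zero if a large letter is present. Hence $Z_L$ preserves $M$. In computing its limit we may drop the scalars in $1+hA$ and the factors $e^{hH_{2\rho}}$.

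None of these limits depends on the positions of the large letters within a word. We may therefore remove each large letter $Y$ from $L_i$ and record it as a commuting factor $(Y,x_i)$, where $x_0=0$. The small letters that remain form the state sum of $L$ in $\uu$. A crossing of sign $\pm$ at which $L_i$ passes over $L_j$ contributes the factor $\exp(\pm\mathbf r(x_i,x_j))$, where
\[
\mathbf r(x,y)=\sum_a(H_a,x)(H_a,y)+2\sum_{\beta>0}(\ee_\beta,x)(\ff_\beta,y).
\]
The signed number of such crossings is $B_{ij}$, also when $i=j$. Since $B$ is symmetric and $\mathbf r(x,y)+\mathbf r(y,x)=2(x,y)$, the product of all these factors is $\exp\sum B_{ij}(x_i,x_j)$.

By Lemma \ref{lem:words}, the component $L_i$ with $i\in S$ is evaluated by
\[
\bar w\otimes F(x_i)\longmapsto \tau_{\Theta_i}(\bar w)\,F(0)+\varepsilon(\bar w)\,\frac{c(\Theta_i)}4(\square_iF)(0).
\]
On the other closed components we put $x_i=0$ and apply $\chi_{X_i}$. Let $I$ be the set of $i\in S$ for which the second summand is chosen. Modulo $h$ we have $(\varepsilon\otimes\mathrm{id})R'=(\mathrm{id}\otimes\varepsilon)R'=1$ and $\varepsilon(k_{2\rho})=1$. So applying $\varepsilon$ erases $L_I$ from the state sum in $\uu$. By Lemma \ref{lem:gauge}, what is left is $z_{L\setminus L_I}$.\qed

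\subsection{The formula for a simple Lie algebra}

\begin{theorem}\label{th:main}
Let $\g$ and $\xi$ be as in Sect.~1, and let $L=L_0\cup\dots\cup L_n$ be any framed link. Let $X_i\in\mathcal R$ and $\Theta_i\in\mathcal I$, and put $T=\operatorname{diag}(c(\Theta_i)t_i)$. Every coefficient of the power series $Z_L\big((X_ie^{t_i\Theta_i/h})_i\big)$ in $t_1,\dots,t_n$ preserves every lattice $M$. On $M/hM$ we have
\begin{equation}\label{eq:main}
z_L\big((\chi_{X_i}e^{t_i\tau_{\Theta_i}})_i\big)
=\det(1-TB)^{\frac12\dim\g}\ Z_L\big((X_ie^{t_i\Theta_i/h})_i\big)\Big|_{h=0}.
\end{equation}
\end{theorem}

\begin{proof}
The coefficient of $\prod t_i^{a_i}/a_i!$ in $Z_L$ is the invariant of the link obtained by adding $a_i$ parallel copies of $L_i$ colored by $\Theta_i/h$. Apply Proposition \ref{prop:limit} to this link. Two copies of $L_i$ have linking number $B_{ii}$, so the variables of the copies enter the exponent only through their sum. Summing over the $a_i$ by the binomial theorem, we find that the series $Z_L$ at $h=0$ equals the left side of \eqref{eq:main} times
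\[
\Big[\exp\Big(\sum_i\frac{c(\Theta_i)t_i}4\square_i\Big)\exp\sum_{i,j}B_{ij}(x_i,x_j)\Big]_{x=0}.
\]
In orthonormal coordinates on $\mathfrak b$ this is a product of $\dim\g$ equal factors. Each is the formal Gaussian expectation of $\exp\sum B_{ij}x_ix_j$ with covariance matrix $T/2$, which is $\det(1-TB)^{-1/2}$.
\end{proof}

Since $\uu$ is finite dimensional, it acts faithfully on $M/hM$ for a single lattice $M$. Thus \eqref{eq:main} determines $z_L$. As $\tau_\Theta$ is linear in $\Theta$, polarization gives $z_L$ for all colors in the algebra generated by the $\chi_X$ and the $\tau_\Theta$.

\subsection{Coefficients in the center for $sl_2$}\label{ss:sl2}
From now on $\g=sl_2$ and $\log\xi=\pi\sqrt{-1}/N$. Let $W_m$ be the Weyl module of dimension $m$, and put $W_{-m}=-W_m$ and $\chi_m=\chi_{W_m}$. The even part of $\uu$ is
\[
\Ub=\mathcal U_\xi(sl_2)/(E^N,F^N,K^{2N}-1),
\]
and $\uu$ is obtained from it by adjoining $K^{1/2}$. The universal invariant of a string link lies in a tensor power of $\Ub$ \cite[Sect.~4]{BBG}. So $z_L$ is a central element of $\Ub$, and its colors are the symmetric linear functions on $\Ub$. These form a space of dimension $3N-1$ \cite[Sect.~2]{BBG}.

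We use the following facts and normalizations from \cite{F} and \cite[Sect.~2]{Mu}. The simple modules are $U_s^\pm$ $(1\le s\le N)$, of dimension $s$ and highest weight $\pm\xi^{s-1}$. The modules $U_N^\pm$ are projective. For $s<N$, the projective cover $P_s^\pm$ of $U_s^\pm$ has dimension $2N$. The Casimir element
\[
C=\{1\}_q^2FE+qK+q^{-1}K^{-1}
\]
acts on $W_m$ by $C_m=q^m+q^{-m}$. Put $\bar C_s=\xi^s+\xi^{-s}$. On $P_s^+$ and on $P_{N-s}^-$, the operator $C-\bar C_s$ is nonzero and nilpotent. A central element acts on these two modules as
\[
a_s+b_s^+\,\frac{C-\bar C_s}{\{1\}^2}\qquad\text{and}\qquad a_s+b_s^-\,\frac{C-\bar C_s}{\{1\}^2}
\]
respectively, and on $U_N^+$ and $U_N^-$ by scalars $a_N$ and $a_0$. Its coordinates in the basis of \cite{F} are $\gamma_0^{(N)}=a_0$, $\gamma_N^{(N)}=-a_N$ and
\begin{equation}\label{eq:coord}
\begin{gathered}
\alpha_s^{(N)}=(-1)^{N+s}N\{s\}\,a_s,\qquad \beta_s^{(N)}=[s]^2(b_s^+-b_s^-),\\
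\gamma_s^{(N)}=[s]^2b_s^-+\frac sN\beta_s^{(N)}+\bar C_s\,a_s .
\end{gathered}
\end{equation}

Put
\[
\Theta=\frac{W_{2N+1}-W_{2N-1}-2W_1}{8N^2},\qquad \tau=\tau_\Theta .
\]
Then $\Theta\in\mathcal I$, $c(\Theta)=1$, and $8N^2\,W_s\Theta=W_{s+2N}-2W_s+W_{s-2N}$.

\begin{lemma}\label{lem:basis}
The functions $\chi_1,\dots,\chi_{2N},\chi_1\tau,\dots,\chi_{N-1}\tau$ form a basis of the symmetric linear functions on $\Ub$.
\end{lemma}

\begin{proof}
For $1\le s\le N$, the module $W_s$ reduces to $U_s^+$, and the reduction of $W_{N+s}$ has composition factors $U_s^-,U_s^-,U_{N-s}^+$, where $U_0^+=0$. So $\chi_1,\dots,\chi_{2N}$ are independent. For a polynomial $F$ and $m\equiv s\pmod{2N}$,
\[
\tr^{W_m}F(C)=mF(\bar C_s)+h\,m^2\{s\}F'(\bar C_s)+O(h^2).
\]
Proposition \ref{prop:tau} therefore gives $(\chi_s\tau)(F(C))=\{s\}F'(\bar C_s)$. We can choose $F$ to vanish at $\bar C_0,\dots,\bar C_N$ with arbitrary derivatives there. Hence all $3N-1$ functions are independent.
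\end{proof}

\begin{theorem}\label{th:sl2}
Let $L$ be any framed link, with $L_i$ colored by $\chi_{s_i}\tau$ for $i\in S$ and by $\chi_{s_i}$ for the other $i\ge1$. Let $G_m$ be given by \eqref{eq:G}. Then $G_m/[m]_q\in A$ for $m\ne0$, and the coordinates of $z_L$ are as follows. First,
\[
\gamma_0^{(N)}=\frac{G_{2N}}{[2N]_q}\bigg|_{q=\xi},\qquad \gamma_N^{(N)}=-\frac{G_N}{[N]_q}\bigg|_{q=\xi}.
\]
Second, for $1\le s\le N-1$ there is a constant $\kappa_s$ such that, for all $m\equiv s\pmod{2N}$,
\begin{equation}\label{eq:expansion}
\{1\}_q\,G_m=\frac{(-1)^{N+s}}{N}\,\alpha_s^{(N)}
+h\Big(\kappa_s+\gamma_s^{(N)}m-\frac{\beta_s^{(N)}}{2N}\,m^2\Big)+O(h^2).
\end{equation}
In particular,
\begin{align*}
\beta_s^{(N)}&=\frac{\xi}{4N}\frac d{dq}\{1\}_q\,(2G_s+G_{2N-s}-G_{2N+s})\Big|_{q=\xi},\\
\gamma_s^{(N)}&=\frac{\xi}{2N}\frac d{dq}\{1\}_q\,(G_s+G_{2N-s})\Big|_{q=\xi}-\frac{N-s}N\,\beta_s^{(N)} .
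\end{align*}
\end{theorem}

\begin{proof}
We have $\det(1-TB)^{3/2}=\exp\big(-\frac32\sum_k\tr((TB)^k)/k\big)$. Its coefficient of $\prod_{i\in I}t_i$ is the sum over $\mathfrak S_I$ in \eqref{eq:G}. Take the coefficient of $\prod_{i\in S}t_i$ in \eqref{eq:main}. It shows that the operator $Z$ acting on $W_m$ by $u(m)=G_m/[m]_q$ preserves every lattice and reduces to $z_L$. Applied to $W_m$, this gives $u(m)\in A$. Applied to $W_N$ and $W_{2N}$, it gives the first two formulas.

Next we lift the projective modules to lattices, as was done in \cite{Mu}. For $j\ge1$ and $1\le k\le N-1$, the constituents of $W_{jN}\otimes W_{k+1}$ are $W_{jN+k'}$ with $k'=-k,-k+2,\dots,k$. Modulo $h$, the eigenvalues of $C$ are distinct for distinct $|k'|$. So this lattice has a direct summand $M_{j,k}$ with the two constituents $W_{jN\pm k}$. The reduction of $M_{1,k}$ is projective of dimension $2N$ and has the quotient $U_{N-k}^+$, so it is $P_{N-k}^+$. The reduction of $W_{jN}$ is the sum of $j$ copies of $(U_1^-)^{\otimes(j-1)}\otimes U_N^+$. Hence $M_{j,k}$ reduces to $j$ copies of $P_{N-k}^+$ for odd $j$, and to $j$ copies of $P_{N-k}^-$ for even $j$.

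Take $k=N-s$ for odd $j$ and $k=s$ for even $j$. The constituents of $M_{j,k}$ are then $W_{|m|}$ and $W_{|m'|}$, where $m,m'$ are the $j$-th pair of neighbors in the sequence
\[
s,\quad s-2N,\quad s+2N,\quad s-4N,\quad s+4N,\quad\dots
\]
On this lattice,
\[
Z=u(m)+\frac{u(m)-u(m')}{C_m-C_{m'}}\,(C-C_m).
\]
The fraction lies in $A$, because $C-C_m$ is nonzero modulo $h$. Also $C_m-C_{m'}=h\{s\}(m-m')+O(h^2)$. Comparing with the action of $z_L$, we get $u(m)=a_s+hu_1(m)+O(h^2)$ and
\[
\{s\}\frac{u_1(m)-u_1(m')}{m-m'}=
\begin{cases}[s]^2b_s^+&\text{if } m+m'=2s-2N,\\ [s]^2b_s^-&\text{if } m+m'=2s.\end{cases}
\]
These equations determine $\{s\}u_1(m)$ on $s+2N\mathbb Z$ up to a constant. They are satisfied by
\[
-\frac{\beta_s^{(N)}}{2N}m^2+\Big([s]^2b_s^-+\frac sN\beta_s^{(N)}\Big)m .
\]
Finally, $\{1\}_qG_m=\{m\}_q\,u(m)$ and $\{m\}_q=\{s\}+hm\bar C_s+O(h^2)$. Together with \eqref{eq:coord} this gives \eqref{eq:expansion}. The last two formulas follow by taking $m=s$ and $m=s\pm2N$.
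\end{proof}

\begin{remark}
The terms of \eqref{eq:G} with $I\neq\emptyset$ are needed even in the simplest case. Let $L_1$ be an unknot with framing $f$ and color $\tau$, split from an unframed unknot $L_0$. The term $I=\emptyset$ contributes $f/2$ to $z_L$ and the term $I=\{1\}$ contributes $-3f/2$, so $z_L=-f$.
\end{remark}

\begin{remark}
Up to a signature normalization, the invariants of \cite{Mu2,BBG} are linear functions of $z_L$ for a surgery presentation $L$, in which the surgery components carry the symmetrized integral. Using the balancing element $K^{N+1}$ in place of $K$ only multiplies the words by powers of the central element $K^N$. By Lemma \ref{lem:basis}, Theorem \ref{th:sl2} therefore computes these invariants as well.
\end{remark}

\section{Relation to the hyperbolic volume}

\subsection{A symmetry for knots}\label{ss:sym}
Let $L$ be a knot with framing $0$. Habiro \cite{H} proved that
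\[
\{1\}_qV_m(L)=\sum_{i\ge0}a_i(L)\prod_{j=-i}^i\{m+j\}_q ,
\]
with Laurent polynomials $a_i(L)$ in $q$ that do not depend on $m$. The terms with $i\ge2N$ are $O(h^4)$. Let $f(m)$ be the sum of the terms with $i<2N$ at $q=\xi$, regarded as a function of a real variable $m$. Put
\[
D=\frac N{\pi\sqrt{-1}}\frac d{dm},\qquad y_s=Df(s).
\]
Let $F(q,x)$ be a Laurent polynomial and $m\equiv s\pmod{2N}$. Since $q^m=\xi^se^{hm}$, the coefficient of $h^k$ in $F(q,q^m)$ is a polynomial in $m$ of degree at most $k$. Its coefficient of $m^k$ is the value of $D^kF(\xi,\xi^m)/k!$ at $m=s$. Hence \eqref{eq:expansion} gives $\beta_s^{(N)}=0$ and $\gamma_s^{(N)}=y_s$ for $1\le s\le N-1$. This recovers \eqref{eq:knot}.

\begin{proposition}\label{prop:pi}
For every knot with framing $0$ and $1\le s\le N-1$, we have $\gamma_{N-s}^{(N)}=-\gamma_s^{(N)}$. The conjecture in the Introduction is false for the knot $8_{18}$ at $\alpha=\pi$.
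\end{proposition}

\begin{proof}
From $\{N-x\}=\{x\}$ we get $f(N-m)=f(m)$, which proves the first claim. For $s_N=\lfloor N/2\rfloor$ it follows that $\gamma_{s_N}^{(N)}=0$ whenever $N$ is even. On the other hand $8_{18}$ is hyperbolic, and so is its cone manifold $M_\pi$, which is the quotient of a hyperbolic Fibonacci manifold by an involution \cite{VM}.
\end{proof}

\subsection{The figure-eight knot}
For the figure-eight knot $K_{4_1}$, the cone manifold $M_\alpha$ with $0\le\alpha\le\pi$ is hyperbolic exactly when $\alpha<2\pi/3$. Its volume is then \cite{Me}
\[
v(\alpha)=\int_\alpha^{2\pi/3}\operatorname{arccosh}t(x)\,dx,\qquad t(x)=1+\cos x-\cos2x .
\]
We put $v(\alpha)=0$ for $2\pi/3\le\alpha\le\pi$.

\begin{theorem}\label{th:volume}
Let $0\le\alpha\le\pi$, and let $1\le s_N\le N-1$ be integers such that $s_N/N$ tends to $\alpha/2\pi$ or to $1-\alpha/2\pi$. If $\alpha<2\pi/3$, then
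\[
\lim_{N\to\infty}\frac{2\pi}N\log\big|\gamma_{s_N}^{(N)}(K_{4_1})\big|=\Vol(M_\alpha).
\]
If $\alpha\ge2\pi/3$, then $\big|\gamma_{s_N}^{(N)}(K_{4_1})\big|\le e^{o(N)}$.
\end{theorem}

\begin{remark}
All $a_i(K_{4_1})$ equal $1$, so the invariants $\gamma_s^{(N)}(K_{4_1})$ are real. This agrees with the vanishing of the Chern--Simons term for this amphichiral knot. The proof in \cite{Mu} estimates Habiro's sum term by term, which misses the cancellation at larger angles. We use a recursion instead, in the spirit of \cite{GG}. The symmetry above supplies its initial values at $s=N/2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:volume}]
By Proposition \ref{prop:pi} we may assume that $s_N\le k=\lfloor N/2\rfloor$ and $2\pi s_N/N\to\alpha$.

\emph{The recursion.}
The sequence $J_m=\{1\}_qV_m(K_{4_1})$ satisfies \cite{GL}
\begin{multline*}
\{2m-1\}_qJ_{m+1}+\{2m+1\}_qJ_{m-1}+\{2m\}_q(C_2+C_{2m}-C_{4m})J_m\\
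=\{2m-1\}_q\{2m+1\}_q\,C_m ,
\end{multline*}
where $C_j=q^j+q^{-j}$. By Sect.~\ref{ss:sym}, the same relation at $q=\xi$ holds for $f$ at integers $m$, and so do its first and second $D$-derivatives. The coefficients of the relation and their first two $D$-derivatives are bounded uniformly in $N$.

At $q=\xi$ the braid representations computing $V_s$ for $s<N$ are unitary \cite{We}. Since $K_{4_1}$ is a closed $3$-braid, $|V_s|\le[s]^3$. Hence $f(s)=O(N^3)$ for $0\le s\le N$. Put $\theta=\pi/N$ and $t_s=\cos2\theta+\cos2s\theta-\cos4s\theta$. The first derivative of the relation reads
\begin{equation}\label{eq:rec}
\sin((2s-1)\theta)\,y_{s+1}+2t_s\sin(2s\theta)\,y_s+\sin((2s+1)\theta)\,y_{s-1}=O(N^3).
\end{equation}

\emph{Initial values.}
We claim that $y_k$ and $y_{k-1}$ are $O(N^4)$. If $N=2k$, then $y_k=0$ and $y_{k+1}=-y_{k-1}$. At $s=k$, \eqref{eq:rec} becomes $\sin\theta\,(y_{k+1}-y_{k-1})=O(N^3)$, and the claim follows.

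If $N=2k+1$, then $y_{k+1}=-y_k$. At $s=k$ the three coefficients in \eqref{eq:rec} are $\sin2\theta$, $-\sin2\theta$ and $0$, so $y_k=O(N^4)$. Now take the second derivative of the relation at $m=k$. The terms containing $D^2f$ cancel, since $D^2f(k+1)=D^2f(k)$. The $D$-derivative of $\sin((2m+1)\theta)$ has absolute value $2$ at $m=k$. So we can solve for $y_{k-1}$, and it is $O(N^4)$.

\emph{Upper bound.}
Put $Y_s=(y_s,y_{s+1})^{T}$. For $1\le s\le k-1$, \eqref{eq:rec} has the form $Y_{s-1}=A_sY_s+O(N^4)$. The matrices $A_s$ are uniformly bounded, since the ratios of sines in them are at most $3$. Uniformly for $2s\theta$ in compact subsets of $(0,\pi)$,
\[
A_s=A(2s\theta)+o(1),\qquad A(x)=\begin{pmatrix}-2t(x)&-1\\1&0\end{pmatrix}.
\]
We have $t\ge1$ on $[0,2\pi/3]$ and $|t|\le1$ on $[2\pi/3,\pi]$. So the spectral radius of $A(x)$ is $e^{-v'(x)}$. Given $\delta>0$, the Cayley--Hamilton theorem provides $l$ with $\|A(x)^l\|\le e^{l(\delta-v'(x))}$ for all $x$. Cut a product of consecutive $A_s$ into blocks of length $l$, and use boundedness for the $O(\delta N)$ factors with $2s\theta$ within $\delta$ of $0$ or $\pi$. As $\delta$ is arbitrary, this gives, uniformly for $0\le s\le s'\le k-1$,
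\begin{equation}\label{eq:product}
\|A_{s+1}\cdots A_{s'}\|\le\exp\Big(\frac N{2\pi}\big(v(2s\theta)-v(2s'\theta)\big)+o(N)\Big).
\end{equation}
Iterating down from $Y_{k-1}=O(N^4)$, we obtain
\begin{equation}\label{eq:upper}
\|Y_s\|\le\exp\Big(\frac N{2\pi}v(2s\theta)+o(N)\Big)\qquad(0\le s\le k-1).
\end{equation}
This proves the upper bound for every $\alpha$.

\emph{Lower bound.}
Let $\alpha<2\pi/3$. The number $y_0=2\sum_{i<N}\prod_{j=1}^i|\{j\}|^2$ is twice the Kashaev invariant of $K_{4_1}$. Its largest term gives the well known limit $\frac{2\pi}N\log y_0\to v(0)$ \cite{K}. Iterating down from $Y_{s_N}$ and using \eqref{eq:product}, we have
\[
y_0\le(\|Y_{s_N}\|+1)\exp\Big(\frac N{2\pi}\big(v(0)-v(\alpha)\big)+o(N)\Big).
\]
Since $v(\alpha)>0$, this and \eqref{eq:upper} give $\frac{2\pi}N\log\|Y_{s_N}\|\to v(\alpha)$.

It remains to show that $|y_{s_N}|>|y_{s_N+1}|$ for large $N$. Choose $\alpha'$ with $\alpha<\alpha'<2\pi/3$. For $s\ge1$ with $2s\theta\le\alpha'$ and large $N$, the outer coefficients in \eqref{eq:rec} are positive. The middle coefficient exceeds their sum by
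\[
2\sin(2s\theta)(t_s-\cos\theta)
=4\sin(2s\theta)\Big(\sin3s\theta\,\sin s\theta-\sin\frac{3\theta}2\sin\frac\theta2\Big)\ge N^{-3}.
\]
In this range, therefore, $|y_s|\ge\max(|y_{s-1}|,N^7)$ implies $|y_{s+1}|\ge|y_s|$. Suppose that $|y_{s_N+1}|\ge|y_{s_N}|$ for infinitely many $N$. For these $N$, $|y_{s_N+1}|$ has growth rate $v(\alpha)$, and $|y_s|$ is nondecreasing from $s=s_N$ until $2s\theta$ reaches $\alpha'$. This contradicts \eqref{eq:upper}, because $v(\alpha')<v(\alpha)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG}
A. Beliakova, C. Blanchet, and N. Geer,
{\it Logarithmic Hennings invariants for restricted quantum $sl(2)$,}
Algebr. Geom. Topol. {\bf 18} (2018), 4329--4358.

\bibitem{BH}
A. Beliakova and K. Hikami,
{\it Non-semisimple invariants and Habiro's series,}
arXiv:2009.13285.

\bibitem{BBSV}
R. Bezrukavnikov, P. Boixeda Alvarez, P. Shan, and E. Vasserot,
{\it A geometric realization of the center of the small quantum group,}
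preprint, 2023.

\bibitem{CP}
V. Chari and A. Pressley,
{\it A Guide to Quantum Groups,}
Cambridge Univ. Press, 1994.

\bibitem{CKS}
Q. Chen, S. Kuppum, and P. Srinivasan,
{\it On the relation between the WRT invariant and the Hennings invariant,}
arXiv:0709.2318.

\bibitem{DK}
C. De Concini and V. G. Kac,
{\it Representations of quantum groups at roots of $1$,}
Progr. Math. {\bf 92}, Birkh\"auser, 1990, 471--506.

\bibitem{DM}
M. De Renzi and J. Murakami,
{\it Non-semisimple $3$-manifold invariants derived from the Kauffman bracket,}
arXiv:2007.10831.

\bibitem{F}
B. L. Feigin, A. M. Gainutdinov, A. M. Semikhatov, and I. Yu. Tipunin,
{\it Modular group representations and fusion in logarithmic conformal field theories and in the quantum group center,}
Commun. Math. Phys. {\bf 265} (2006), 47--93.

\bibitem{GG}
S. Garoufalidis and J. S. Geronimo,
{\it Asymptotics of $q$-difference equations,}
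Contemp. Math. {\bf 416} (2006), 83--114.

\bibitem{GL}
S. Garoufalidis and T. T. Q. L\^e,
{\it The colored Jones function is $q$-holonomic,}
Geom. Topol. {\bf 9} (2005), 1253--1293.

\bibitem{H}
K. Habiro,
{\it On the quantum $sl_2$ invariants of knots and integral homology spheres,}
Geom. Topol. Monogr. {\bf 4} (2002), 55--68.

\bibitem{Ka}
S. Kakuta,
{\it On the volume conjecture of the colored Jones invariants with arbitrary colors,}
arXiv:2604.10472.

\bibitem{K}
R. M. Kashaev,
{\it The hyperbolic volume of knots from the quantum dilogarithm,}
Lett. Math. Phys. {\bf 39} (1997), 269--275.

\bibitem{L}
R. J. Lawrence,
{\it A universal link invariant using quantum groups,}
Differential Geometric Methods in Theoretical Physics (Chester, 1988), World Sci., 1989, 55--63.

\bibitem{Lu}
G. Lusztig,
{\it Introduction to Quantum Groups,}
Birkh\"auser, 1993.

\bibitem{Me}
A. D. Mednykh,
{\it On hyperbolic and spherical volumes for knot and link cone-manifolds,}
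London Math. Soc. Lecture Note Ser. {\bf 299} (2003), 145--163.

\bibitem{Mu}
J. Murakami,
{\it From colored Jones invariants to logarithmic invariants,}
arXiv:1406.1287.

\bibitem{Mu2}
J. Murakami,
{\it Generalized Kashaev invariants for knots in three manifolds,}
arXiv:1312.0330.

\bibitem{MN}
J. Murakami and K. Nagatomo,
{\it Logarithmic knot invariants arising from restricted quantum groups,}
Internat. J. Math. {\bf 19} (2008), 1203--1213.

\bibitem{O}
T. Ohtsuki,
{\it Colored ribbon Hopf algebras and universal invariants of framed links,}
J. Knot Theory Ramifications {\bf 2} (1993), 211--232.

\bibitem{R}
N. Reshetikhin,
{\it Quasitriangularity of quantum groups at roots of $1$,}
Commun. Math. Phys. {\bf 170} (1995), 79--99.

\bibitem{VM}
A. Yu. Vesnin and A. D. Mednykh,
{\it Fibonacci manifolds as two-fold coverings of the three-dimensional sphere and the Meyerhoff--Neumann conjecture,}
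Siberian Math. J. {\bf 37} (1996), 461--467.

\bibitem{We}
H. Wenzl,
{\it $C^*$ tensor categories from quantum groups,}
J. Amer. Math. Soc. {\bf 11} (1998), 261--282.

\bibitem{Wi}
S. Willetts,
{\it A unification of the ADO and colored Jones polynomials of a knot,}
arXiv:2003.09854.

\end{thebibliography}
\end{document}
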